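\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CA}{$C^*$-algebra}

\title{Projective Hilbert modules and one-step liftings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Brown and Lin that countably
generated Hilbert modules over a separable \CA\ are projective, the morphisms being
all bounded module maps. As in their theorem, the lifting has the least possible norm.
The proof lifts a suitable frame one vector at a time, and it works over every \CA.
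\end{abstract}

\section{Introduction}

Let $A$ be a \CA. Call a Hilbert $A$-module $H$ \emph{projective} if every bounded
module map $\phi:H\to H_1$ can be lifted to a bounded module map $H\to H_2$ along every
bounded surjective module map $s:H_2\to H_1$ of Hilbert $A$-modules. None of these maps
is required to have an adjoint. If $s$ has one, then $s^*(ss^*)^{-1}\phi$ is a lifting,
but in general no such formula is available. Frank and Paulsen (\cite{FP}) showed that
algebraically finitely generated Hilbert modules over a unital \CA\ are projective, and
asked whether all Hilbert modules are. Continuing \cite{Lin}, Brown and Lin proved that
$H$ is projective whenever $A$ is separable and $H$ is countably generated. Their lifting
has norm exactly $\|\tilde s^{-1}\circ\phi\|$, where $\tilde s:H_2/\ker s\to H_1$ is the
isomorphism induced by $s$ (Theorem 5.6 of \cite{BL}).

The proof in \cite{BL} uses separability to make all three modules countably generated,
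and Kasparov's stabilization theorem to replace them by $l^2(A)$. It then identifies
bounded module maps with left multipliers of $B=A\otimes{\cal K}$ and describes $\ker s$
by an open projection in $B^{**}$. The lifting itself is supplied by an earlier theorem
of Brown (3.11 of \cite{Br}): if $B$ is $\sigma$-unital and $J$ is a closed right ideal,
then every bounded module map $B\to B/J$ lifts to $B$ with the same norm.

We prove the theorem of Brown and Lin, including the norm equality, without any of these
tools and without separability. Beyond the order and the functional calculus in a \CA,
only the definition of the quotient norm is used. (The open mapping theorem enters just
to make $\tilde s^{-1}$ bounded.) Brown's theorem comes out as a special case.

The idea is as follows. Suppose that $\|\tilde s^{-1}\circ\phi\|=1$. We choose vectors
$x_i\in H$ with $h=\sum_i x_i\la x_i,h\ra$ for all $h$, lift each $\phi(x_i)$ to some
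$w_i\in H_2$, and put $\psi(h)=\sum_i w_i\la x_i,h\ra$. This defines a contraction if
all the finite rows $[w_1,\dots,w_n]$ are contractions. The $x_i$ can be chosen so that
every finite row $[x_1,\dots,x_n]$ has norm \emph{strictly} less than one. A quadratic
inequality then allows us to pick the $w_i$ one after another with the same property.
No choice is ever corrected, and nothing is lost in the norm.

Section 2 fixes the notation. The vectors $x_i$ are constructed in Section 3.
Section 4 contains the one-step lifting lemma and the theorem, and ends with an example
which shows that countable generation cannot be omitted.

\section{Elementary facts about Hilbert modules}

\begin{df}
Hilbert modules are right modules, with inner products linear in the second variable,
and module maps are complex linear (see \cite{Lan} for the basic theory). For a Hilbert
$A$-module $E$, let $L(E)$ be the \CA\ of adjointable maps on $E$. For $x,y\in E$, we
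write $|x|^2=\la x,x\ra\in A$ and $\theta_{x,y}(z)=x\la y,z\ra$. We call $E$
\emph{countably generated} if some countable subset lies in no proper closed submodule.

A Hilbert $A$-module is also a Hilbert module over the unitization of $A$, with the same
norm, the same closed submodules and the same module maps. So nothing is lost by assuming,
as we do in all the lemmas and proofs below, that \emph{$A$ is unital}.
\end{df}

\begin{df}
Let $A^{(n)}$ be the Hilbert module of $n$-tuples over $A$, with $A^{(0)}=\{0\}$. Given
$x_1,\dots,x_n\in E$, the \emph{row} $X=[x_1,\dots,x_n]:A^{(n)}\to E$ is the map
$Xa=\sum_i x_ia_i$. It has the adjoint $X^*h=(\la x_i,h\ra)_{i=1}^n$, and so
\[
XX^*=\sum_{i=1}^n\theta_{x_i,x_i}\quad\text{and}\quad
\|X\|^2=\Big\|\sum_{i=1}^n\theta_{x_i,x_i}\Big\|.
\]
\end{df}

In particular, $\|\theta_{x,x}\|=\|x\|^2$. Let $B\in L(E)$ be positive and invertible,
let $y\in E$ and let $r\ge0$. Since
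$B^{-1/2}\theta_{y,y}B^{-1/2}=\theta_{B^{-1/2}y,\,B^{-1/2}y}$, we have
\begin{equation}\label{test}
\theta_{y,y}\le rB\quad\text{if and only if}\quad \|\la y,B^{-1}y\ra\|\le r.
\end{equation}

\section{Countably generated Hilbert modules}

\begin{lem}\label{Lframe}
Let $H$ be a countably generated Hilbert $A$-module. Then there are
$x_1,x_2,\ldots\in H$ whose rows $X_n=[x_1,\dots,x_n]$ satisfy
\[
\|X_n\|<1\ \text{ for all } n\quad\text{and}\quad
\lim_{n\to\infty}X_nX_n^*h=h\ \text{ for all } h\in H.
\]
\end{lem}

\begin{proof}
List a generating set as a sequence $\{y_n\}$ in which each generator occurs infinitely
often. Put $B_0=1$ and $B_n=B_{n-1}+\theta_{y_n,y_n}\ge 1$ in $L(H)$, and define
\[
v_n=B_{n-1}^{-1}y_n,\qquad d_n=1+\la y_n,v_n\ra\ge1,\qquad x_n=v_nd_n^{-1/2}.
\]
Then $B_nv_n=y_nd_n$, that is, $B_n^{-1}y_n=v_nd_n^{-1}$. Hence
\[
B_{n-1}^{-1}-B_n^{-1}=B_n^{-1}\theta_{y_n,y_n}B_{n-1}^{-1}
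=\theta_{v_nd_n^{-1},\,v_n}=\theta_{x_n,x_n}.
\]
Summing gives $X_nX_n^*=1-B_n^{-1}$, which has norm less than one.

If $y$ occurs $k\ge1$ times among $y_1,\dots,y_n$, then $\theta_{y,y}\le B_n/k$. By
$B_n^{-2}\le B_n^{-1}$ and \eqref{test}, we get
$\|B_n^{-1}y\|^2\le\|\la y,B_n^{-1}y\ra\|\le1/k$. Thus the contractive module maps
$B_n^{-1}$ tend to zero at each generator, and therefore at each $h\in H$.
\end{proof}

\begin{rem}
Without the strict inequality, Lemma \ref{Lframe} is the existence of a Parseval frame,
which Frank and Larson (\cite{FL}) deduced from the stabilization theorem of \cite{K}.
One could also obtain the lemma from their result, by replacing each frame vector $f$ with
the vectors $2^{-k/2}f$, $k\ge1$. The direct proof combines the Sherman--Morrison formula
(\cite{SM}) with two devices from proofs of the stabilization theorem: repeating the
generators (see \cite{MP}) and telescoping resolvents (see \cite{Kaad}).
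\end{rem}

\section{Projective Hilbert modules}

Let $E$ be a Hilbert $A$-module and $N\subset E$ a closed submodule. We give $E/N$ the
quotient norm and write $q:E\to E/N$ for the quotient map. The next lemma is a completion
problem in the spirit of Parrott's theorem (\cite{Par}), and it will be iterated as in the
one-step approach to commutant lifting.

\begin{lem}\label{Lstep}
Let $W:A^{(n)}\to E$ be a row $(n\ge0)$ and let $y\in E$. Suppose that
\[
\|W\|<1\quad\text{and}\quad\|q\circ[W,y]\|<1.
\]
Then there is $w\in y+N$ such that $\|[W,w]\|<1$.
\end{lem}

\begin{proof}
Fix $c$ with $\|q\circ[W,y]\|<c<1$. Put
\[
t=1-\|W\|^2\in(0,1],\qquad R=(1-WW^*)^{-1},\qquad Q(x)=\la x,Rx\ra\quad(x\in E).
\]
Since $0\le tR\le1$, we have $0\le tQ(x)\le|x|^2$. We claim that for each $w\in y+N$
there is $z\in N$ such that
\begin{equation}\label{descent}
Q(w+tz)\le(1-t)Q(w)+tc^2.
\end{equation}

To see this, let $\xi=Rw$ and $a=W^*\xi\in A^{(n)}$. Then $w=(1-WW^*)\xi=\xi-Wa$, so
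\begin{equation}\label{Qw}
\xi=Wa+w\quad\text{and}\quad Q(w)=\la\xi-Wa,\xi\ra=|\xi|^2-|a|^2.
\end{equation}
Put $b=(1+|a|^2)^{-1/2}\in A$. The vector $(ab,b)\in A^{(n+1)}$ has norm one, and
$q\circ[W,y]$ maps it to $q(\xi b)$. Thus $\|q(\xi b)\|<c$. As $Nb=N$, there is
$z\in N$ with $\|(\xi+z)b\|\le c$, that is, $b\,|\xi+z|^2\,b\le c^2$. Therefore
\[
|\xi+z|^2\le c^2(1+|a|^2)\le c^2+|a|^2.
\]
Expanding the left side and using \eqref{Qw}, we obtain
\[
\la\xi,z\ra+\la z,\xi\ra+|z|^2\le c^2-Q(w).
\]
Since $tQ(z)\le|z|^2$, it follows that
\[
Q(w+tz)=Q(w)+t\big(\la\xi,z\ra+\la z,\xi\ra+tQ(z)\big)\le Q(w)+t\big(c^2-Q(w)\big),
\]
which is \eqref{descent}.

Now let $m=\inf\{\|Q(w)\|:w\in y+N\}$. Taking norms in \eqref{descent} gives
$m\le(1-t)m+tc^2$, so $m\le c^2<1$. Choose $w\in y+N$ with $r:=\|Q(w)\|<1$. By
\eqref{test}, $\theta_{w,w}\le r(1-WW^*)$. Hence
\[
\|[W,w]\|^2=\|WW^*+\theta_{w,w}\|\le r+(1-r)\|W\|^2<1. \qedhere
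\]
\end{proof}

\begin{thm}\label{Tlift}
Let $A$ be any \CA, let $H$ and $E$ be Hilbert $A$-modules with $H$ countably generated,
and let $N\subset E$ be a closed submodule. Then, for every bounded module map
$\Phi:H\to E/N$, there is a bounded module map $\psi:H\to E$ such that
\[
q\circ\psi=\Phi\quad\text{and}\quad\|\psi\|=\|\Phi\|.
\]
\end{thm}

\begin{proof}
We may assume that $\|\Phi\|=1$. Take $x_n$ and $X_n$ from Lemma \ref{Lframe}. Starting
from the empty row $W_0$, we choose $w_n\in E$ by induction so that the rows
$W_n=[w_1,\dots,w_n]$ satisfy
\[
q\circ W_n=\Phi\circ X_n\quad\text{and}\quad\|W_n\|<1.
\]
Given $W_n$, pick any $y\in E$ with $q(y)=\Phi(x_{n+1})$. Then
$q\circ[W_n,y]=\Phi\circ X_{n+1}$ has norm less than one, and Lemma \ref{Lstep} provides
$w_{n+1}\in y+N$.

The module maps $\psi_n=W_nX_n^*:H\to E$ are contractions. For $h\in H$ and $k<n$,
the difference $\psi_n(h)-\psi_k(h)$ is the image under $W_n$ of
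$(0,\dots,0,\la x_{k+1},h\ra,\dots,\la x_n,h\ra)$. So
\[
\|\psi_n(h)-\psi_k(h)\|^2\le\Big\|\sum_{i=k+1}^n\la h,x_i\ra\la x_i,h\ra\Big\|
=\|\la h,\,X_nX_n^*h-X_kX_k^*h\ra\|,
\]
which tends to zero as $k,n\to\infty$. Thus $\psi(h)=\lim_n\psi_n(h)$ defines a module
map with $\|\psi\|\le1$, and
\[
q(\psi(h))=\lim_{n\to\infty}\Phi(X_nX_n^*h)=\Phi(h).
\]
Finally, $\|\psi\|\ge\|q\circ\psi\|=1$.
\end{proof}

For separable $A$, the following is Theorem 5.6 of \cite{BL}.

\begin{thm}\label{Tproj}
Let $A$ be any \CA\ and $H$ a countably generated Hilbert $A$-module. Let $H_1$ and $H_2$
be arbitrary Hilbert $A$-modules, and let $\phi:H\to H_1$ and $s:H_2\to H_1$ be bounded
module maps, with $s$ surjective. Then there is a bounded module map $\psi:H\to H_2$ such
that
\[
s\circ\psi=\phi\quad\text{and}\quad\|\psi\|=\|\tilde s^{-1}\circ\phi\|,
\]
where $\tilde s:H_2/\ker s\to H_1$ is induced by $s$. In particular, $H$ is projective:
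\[
\begin{tikzcd}
H \ar[d, "\phi"'] \ar[dr, dashed, "\psi"]\\
H_1 & H_2 \ar[l, two heads, "s"]
\end{tikzcd}
\]
\end{thm}

\begin{proof}
By the open mapping theorem, $\tilde s^{-1}$ is bounded. Apply Theorem \ref{Tlift} with
$E=H_2$, $N=\ker s$ and $\Phi=\tilde s^{-1}\circ\phi$. Then
$s\circ\psi=\tilde s\circ q\circ\psi=\phi$.
\end{proof}

Taking $\phi$ to be the identity map, we obtain:

\begin{cor}
Over any \CA, a bounded module map $s$ from a Hilbert module onto a countably generated
Hilbert module has a right inverse which is a module map of norm $\|\tilde s^{-1}\|$.
\end{cor}

\begin{rem}
(1) Theorem \ref{Tproj} also contains Theorem 5.3 of \cite{BL}, and it replaces the
approximate liftings in Theorems 6.8 and 6.10 of \cite{BL} by exact ones. The theorem of
Brown quoted in the introduction is the case $H=E=B$, $N=J$ of Theorem \ref{Tlift}.

(2) Remark 2.10(3) of \cite{BL} leaves open whether $A^{(n)}$ is projective when $A$ is
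neither unital nor separable. By Theorem \ref{Tproj} it is, if $A$ is $\sigma$-unital.
In general it is not, so the question from \cite{FP} mentioned in the introduction has a
negative answer.

Indeed, let $\Omega$ be a locally compact Hausdorff space which is not normal, such as the
deleted Tychonoff plank. Let $F_0$ and $F_1$ be disjoint closed sets without disjoint
neighborhoods. Put $A=C_0(\Omega)$ and $I_j=\{f\in A:f|_{F_j}=0\}$. The ideal $I_0+I_1$
is closed and has no common zero, so it equals $A$. Thus the bounded module map
$s:I_0\oplus I_1\to A$, $s(f,g)=f+g$, is surjective. Suppose that a module map
$(\psi_0,\psi_1)$ were a right inverse. Since $\psi_0(f)g=\psi_0(g)f$ for all $f,g\in A$,
there is a continuous function $u$ on $\Omega$ with $\psi_0(f)=uf$, and then
$\psi_1(f)=(1-u)f$. This forces $u=0$ on $F_0$ and $u=1$ on $F_1$, a contradiction.
Hence $A$ is not projective, and neither is $A^{(n)}$ for any $n\ge1$, as it has $A$ as a
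summand.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Br} L. G. Brown, \emph{Semicontinuity and multipliers of $C^*$-algebras},
Canad. J. Math. \textbf{40} (1988), 865--988.

\bibitem{BL} L. G. Brown and H. Lin, \emph{Projective Hilbert modules and sequential
approximations}, Sci. China Math. (2024), doi:10.1007/s11425-023-2194-x.
Statement numbers refer to arXiv:2301.04247.

\bibitem{FL} M. Frank and D. R. Larson, \emph{Frames in Hilbert $C^*$-modules and
$C^*$-algebras}, J. Operator Theory \textbf{48} (2002), 273--314.

\bibitem{FP} M. Frank and V. I. Paulsen, \emph{Injective and projective Hilbert
$C^*$-modules, and $C^*$-algebras of compact operators}, preprint, arXiv:math/0611349.

\bibitem{Kaad} J. Kaad, \emph{Differentiable absorption of Hilbert $C^*$-modules,
connections, and lifts of unbounded operators}, J. Noncommut. Geom. \textbf{11} (2017),
1037--1068.

\bibitem{K} G. G. Kasparov, \emph{Hilbert $C^*$-modules: theorems of Stinespring and
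Voiculescu}, J. Operator Theory \textbf{4} (1980), 133--150.

\bibitem{Lan} E. C. Lance, \emph{Hilbert $C^*$-modules. A toolkit for operator
algebraists}, London Math. Soc. Lecture Note Ser. \textbf{210}, Cambridge Univ. Press,
1995.

\bibitem{Lin} H. Lin, \emph{Cuntz semigroups of $C^*$-algebras of stable rank one and
projective Hilbert modules}, preprint, arXiv:1001.4558.

\bibitem{MP} J. A. Mingo and W. J. Phillips, \emph{Equivariant triviality theorems for
Hilbert $C^*$-modules}, Proc. Amer. Math. Soc. \textbf{91} (1984), 225--230.

\bibitem{Par} S. Parrott, \emph{On a quotient norm and the Sz.-Nagy--Foia\c{s} lifting
theorem}, J. Funct. Anal. \textbf{30} (1978), 311--328.

\bibitem{SM} J. Sherman and W. J. Morrison, \emph{Adjustment of an inverse matrix
corresponding to a change in one element of a given matrix}, Ann. Math. Statist.
\textbf{21} (1950), 124--127.

\end{thebibliography}

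\end{document}
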